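\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\hk}{{\mathcal K}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title[Ideal completions and a-T-menability]{Ideal completions and
  a-T-menability:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Brown and Guentner characterized a-T-menability of a discrete group
  by the equality of two completions of its group ring, and extended
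  one implication to actions on compact spaces.  We give a short,
  elementary proof of their theorem, including its application to the
  actions studied by Douglas and Nowak.  One direction comes from
  varying the inner product on a fixed module, the other from the norm
  of a sum of group elements.  The argument applies to every
  translation invariant ideal, and uses neither Schur multipliers nor
  Glimm's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Amenability of a discrete group is visible in its group ring: by a
classical theorem of Hulanicki, it holds exactly when the full and
reduced norms agree.  Brown and Guentner \cite{BG} found the
corresponding statement for a-T-menability, also called the Haagerup
property.  They replaced the reduced norm by the supremum over all
representations whose matrix coefficients vanish at infinity, and they
did the same for the convolution algebra of an action.

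Their motivation was a paper of Douglas and Nowak \cite{DN} on actions
with a measure that is close to being invariant.  Let $\G$ act on $X$,
let $\mu$ be a quasi-invariant probability measure, and put
\begin{equation*}
  \rho_s=\frac{d(s_*\mu)}{d\mu},\qquad
  \overline{\rho}=\sup_{s\in\G}\rho_s,\qquad
  \underline{\rho}=\inf_{s\in\G}\rho_s.
\end{equation*}
We say that the action satisfies the \emph{Douglas--Nowak condition}
if, for some such $\mu$, either $\overline{\rho}$ is integrable or
$\underline{\rho}$ is not almost everywhere zero.  The main theorem of
\cite{BG} reads as follows; the definitions are recalled in
Section~\ref{sec:defs}.

\begin{thmintro}[Brown--Guentner]
  For a countable discrete group $\G$ and an action of\/ $\G$ on a
  compact Hausdorff space $X$, the following statements hold.
  \begin{enumerate}
  \item The equality $C^*(\G)=C^*_{c_0}(\G)$ is equivalent to
    a-T-menability of\/~$\G$.
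  \item A-T-menability of the action implies
    $C^*(X\rtimes\G)=C^*_{c_0}(X\rtimes\G)$.
  \item Under the Douglas--Nowak condition, a-T-menability of the
    action is equivalent to that of\/~$\G$.
  \end{enumerate}
\end{thmintro}

The original proof works in the state space of the full
C$^*$-algebra.  It starts from the theorem that a positive definite
function induces a completely positive multiplier of the full crossed
product \cite[Proposition~5.6.16]{BO}.  It then composes states with
multipliers, examines the resulting GNS representations, and concludes
by weak-$*$ density.  For the converse it builds a faithful
representation, amplifies it to remove compact operators, and applies
Glimm's lemma.  Jolissaint's proof of (1) for locally compact groups
\cite{J} follows the same plan.  Palmstr{\o}m's treatment of \'etale
groupoids \cite{P} uses Borel Hilbert bundles and the Ramsay--Walter
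theory of positive definite functions.  For one half of (1) a shortcut
is known: tensor with a $c_0$-representation having almost invariant
vectors (compare the footnote to \cite[Corollary~3.5]{BG}, and
Valette's comment in \cite{J} on the work of Bergelson and Rosenblatt
\cite{BR}).  This shortcut does not give (2), where $\G$ need not have
such a representation.

The proof in this note uses nothing about the completed algebras
beyond their definition.  Given a representation $\pi$ on $\hh$, we let
the convolution algebra act diagonally on the algebraic tensor product
$\hh\otimes\C[\G]$.  This module stays fixed, and only its inner
product varies.  Each positive definite function $h$ vanishing at
infinity gives a semi-inner product making the module a
$c_0$-representation, while $h=1$ gives back $\pi$.  Part (2) follows
by letting $h\to1$ in a finite sum.  For the converses in (1) and (3)
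we need only the norms of the elements $\sum_{s\in F}s$, with
$F\subset\G$ finite.  Groups require no separate treatment, being the
case in which $X$ is a point.

The ingredients are classical, and the contribution is the shorter
route through them.  Our inner product is of the kind used by Naimark
and Stinespring \cite{S}.  Its closest relative known to us is in the
work of B\'edos and Conti \cite{BC}, who obtain multipliers by
associating an equivariant Hilbert module to a positive definite
function and tensoring it with a covariant representation.  Detecting
almost invariant vectors by the norm of a sum goes back to Kesten
\cite{K}; see also \cite{HRV}.  The fixed vector used for (3) is the
one used in \cite{BG}, and comes from \cite{DN}.  All of these steps
are proved below in the form in which they are needed.

\section{Ideals and C$^*$-norms}
\label{sec:defs}

This section contains only definitions, which follow \cite{BG}.  Fix a
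countable discrete group $\G$ acting by homeomorphisms on a nonempty
compact Hausdorff space $X$, and write $(s.f)(x)=f(s^{-1}.x)$.  The
convolution algebra $A=C_c(X\rtimes\G)$ is the $*$-algebra of finite
sums $\sum f_s s$, with $f_s\in C(X)$, subject to
\begin{equation*}
  sfs^{-1}=s.f,\qquad s^*=s^{-1}.
\end{equation*}
A \emph{representation} is a unital $*$-homomorphism
$\pi\colon A\to\B(\hh)$.  It is automatically contractive on $C(X)$.
Inner products are linear in the first variable.

Fix also a nonzero algebraic ideal $D\triangleleft\ell^\infty(\G)$,
invariant under left and right translations.  For the theorem of the
introduction, take $D=c_0(\G)$ throughout.  A function dominated in
modulus by an element of $D$ is the product of that element and a
bounded function, so it too lies in $D$.

\begin{defn}
  We call $\pi$ a \emph{$D$-representation} if the function
  $s\mapsto\ip{\pi(s)\xi,\eta}$ lies in $D$ for all $\xi,\eta$ in some
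  dense subspace of $\hh$.  For $a\in A$, let $\|a\|$ be the supremum
  of $\|\pi(a)\|$ over all representations, and let $\|a\|_D$ be the
  supremum over $D$-representations.  The respective completions are
  $C^*(X\rtimes\G)$ and $C^*_D(X\rtimes\G)$; when $X$ is a point they
  are written $C^*(\G)$ and $C^*_D(\G)$.
\end{defn}

Clearly $\|a\|_D\le\|a\|$.  Equality of the two completions means that
the canonical quotient map is an isomorphism, that is, $\|a\|_D=\|a\|$
for all $a\in A$.

For a continuous function $h\colon X\times\G\to\C$, write
$h(s)=h(\,\cdot\,,s)\in C(X)$.  One calls $h$ \emph{positive definite}
if the matrix $[h(s_i.x,s_is_j^{-1})]_{i,j}$ is positive semidefinite
for all $x\in X$ and $s_1,\dots,s_m\in\G$.

\begin{defn}
\label{defn:approx}
  The action is \emph{$D$-approximable} if there are positive definite
  functions $h_n$ on $X\times\G$ such that each function
  $s\mapsto\|h_n(s)\|$ lies in $D$, and $\|h_n(s)-1\|\to0$ for every
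  $s\in\G$.  The group is \emph{$D$-approximable} if its action on a
  point is.
\end{defn}

\begin{rem}
  Since $X$ is compact, $c_0$-approximability asks for positive
  definite functions in $C_0(X\times\G)$ tending to $1$ uniformly on
  compact sets.  This is a-T-menability as used in \cite{BG}, for
  groups and for actions.  (For its standard equivalence, in the case
  of groups, with the existence of a proper affine isometric action on
  a Hilbert space, see \cite{CCJJV}.)  In the same way,
  $c_c$-approximability is amenability.
\end{rem}

\section{Positive definite functions and inner products}

Let $\pi\colon A\to\B(\hh)$ be any representation.  Make the algebraic
tensor product $V=\hh\otimes\C[\G]$ an $A$-module by
\begin{equation*}
  (fr)\cdot(\xi\otimes s)=\pi(fr)\xi\otimes rs
  \qquad(f\in C(X),\ r,s\in\G).
\end{equation*}
Given a positive definite function $h$, define a sesquilinear form on
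$V$ by
\begin{equation*}
  \ip{\xi\otimes s,\eta\otimes t}_h=\ip{\pi(h_{t,s})\xi,\eta},
  \qquad\text{where } h_{t,s}=t.\bigl(h(t^{-1}s)\bigr)\in C(X).
\end{equation*}

\begin{lem}
\label{lem:form}
  This form is positive semidefinite, and the action of $A$ on $V$
  induces a $D$-representation on the Hausdorff completion $\hk$
  whenever $s\mapsto\|h(s)\|$ lies in $D$.  In that case
  \begin{equation}
  \label{eq:bound}
    \ip{a\cdot v,a\cdot v}_h\le\|a\|_D^2\,\ip{v,v}_h
    \qquad(a\in A,\ v\in V).
  \end{equation}
\end{lem}

\begin{proof}
  For $t_1,\dots,t_m\in\G$ we have
  $h_{t_i,t_j}(x)=h(t_i^{-1}.x,t_i^{-1}t_j)$.  Positive definiteness,
  with $s_i=t_i^{-1}$, therefore says that $[h_{t_i,t_j}]$ is positive
  in $\M_m(C(X))$.  So $[\pi(h_{t_i,t_j})]$ is a positive operator on
  $\hh^m$, and this is the first assertion.

  The elements $u=fr$ with $|f|=1$ form a group of unitaries in $A$.
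  They span $A$, because a real function $g$ with $|g|\le1$ is the
  mean of $g\pm i\sqrt{1-g^2}$.  Since $h_{rt,rs}=r.h_{t,s}$ and
  $C(X)$ is commutative, we have $u^*h_{rt,rs}u=h_{t,s}$.  Hence
  \begin{equation*}
    \ip{u\cdot(\xi\otimes s),u\cdot(\eta\otimes t)}_h
    =\ip{\pi(u^*h_{rt,rs}u)\xi,\eta}
    =\ip{\xi\otimes s,\eta\otimes t}_h.
  \end{equation*}
  Thus this group acts unitarily on $\hk$, and by linearity the action
  of $A$ on $V$ induces a representation $\sigma\colon A\to\B(\hk)$.

  Finally, elementary tensors have dense span in $\hk$, and
  \begin{equation*}
    |\ip{r\cdot(\xi\otimes s),\eta\otimes t}_h|
    =|\ip{\pi(h_{t,rs})\pi(r)\xi,\eta}|
    \le\|h(t^{-1}rs)\|\,\|\xi\|\,\|\eta\|.
  \end{equation*}
  As a function of $r$, the right side lies in $D$.  So $\sigma$ is a
  $D$-representation, and $\|\sigma(a)\|\le\|a\|_D$.
\end{proof}

\begin{thm}
\label{thm:forward}
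  For a $D$-approximable action,
  $C^*(X\rtimes\G)=C^*_D(X\rtimes\G)$.
\end{thm}

\begin{proof}
  Let $\pi$ be any representation, and let $h_n$ be as in
  Definition~\ref{defn:approx}.  Each $(h_n)_{t,s}$ tends to $1$ in
  norm, so for a finite sum $w=\sum\xi_s\otimes s$ we have
  \begin{equation*}
    \ip{w,w}_{h_n}\longrightarrow\sum_{s,t}\ip{\xi_s,\xi_t}
    =\Bigl\|\sum_s\xi_s\Bigr\|^2.
  \end{equation*}
  Apply \eqref{eq:bound} with $h=h_n$, $a=\sum f_ss$ and
  $v=\xi\otimes e$, so that $a\cdot v=\sum\pi(f_ss)\xi\otimes s$.  In
  the limit it reads $\|\pi(a)\xi\|^2\le\|a\|_D^2\|\xi\|^2$.  As $\pi$
  and $\xi$ are arbitrary, $\|a\|\le\|a\|_D$.
\end{proof}

With $D=c_0(\G)$, this is part (2) of the theorem in the introduction.

\begin{rem}[Multipliers]
  The multiplier theorem from which the original proof starts is a
  by-product of Lemma~\ref{lem:form}.  The operator
  $W\colon\hh\to\hk$ given by $W\xi=\xi\otimes e$ is bounded, and
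  $W^*\sigma(fs)W=\pi(h(s)fs)$.  Taking $\pi$ faithful on
  $C^*(X\rtimes\G)$ shows that $fs\mapsto h(s)fs$ extends to a
  completely positive map of that algebra.  We have no need of this
  fact.
\end{rem}

\section{Invariant vectors and the Haagerup property}

A representation $\pi$ of $A$ has \emph{almost invariant vectors} if
there are unit vectors $\xi_n$ with $\|\pi(s)\xi_n-\xi_n\|\to0$ for
every $s\in\G$.  In the presence of one such representation,
Theorem~\ref{thm:forward} has a converse.

\begin{thm}
\label{thm:equiv}
  If some representation of $A$ has almost invariant vectors, then the
  following are equivalent:
  \begin{enumerate}
  \item[(a)] $\G$ is $D$-approximable;
  \item[(b)] the action of\/ $\G$ on $X$ is $D$-approximable;
  \item[(c)] $C^*(X\rtimes\G)=C^*_D(X\rtimes\G)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  For (a)$\Rightarrow$(b), regard functions on $\G$ as functions on
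  $X\times\G$ independent of $x$.  The implication
  (b)$\Rightarrow$(c) is Theorem~\ref{thm:forward}.

  Assume (c).  Let $\e>0$, let $F\subset\G$ be a finite set containing
  $e$, and put $a=\sum_{s\in F}s$.  The almost invariant vectors give
  $\|a\|=|F|$, so $\|a\|_D=|F|$.  Hence there are a $D$-representation
  $\sigma$ and a unit vector $\eta$, which we may take in the dense
  subspace of the definition, with $\|\sigma(a)\eta\|^2>|F|^2-\e$.
  The function $\p(s)=\ip{\sigma(s)\eta,\eta}$ is positive definite,
  lies in $D$, and satisfies
  \begin{equation*}
    \sum_{s,t\in F}\bigl(1-\operatorname{Re}\p(t^{-1}s)\bigr)
    =|F|^2-\|\sigma(a)\eta\|^2<\e.
  \end{equation*}
  Since $|\p|\le1$, every term is nonnegative.  The terms with $t=e$
  give
  \begin{equation*}
    |1-\p(s)|^2\le2\bigl(1-\operatorname{Re}\p(s)\bigr)<2\e
    \qquad(s\in F).
  \end{equation*}
  Letting $F$ increase to $\G$ and $\e$ decrease to $0$ proves (a).
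\end{proof}

The remaining parts of the theorem in the introduction are obtained by
exhibiting a fixed vector.  Part (1) is the case $D=c_0(\G)$ of the
first corollary, and part (3) is the same case of the second.

\begin{cor}
\label{cor:group}
  The group $\G$ is $D$-approximable if and only if
  $C^*(\G)=C^*_D(\G)$.
\end{cor}

\begin{proof}
  Apply Theorem~\ref{thm:equiv} with $X$ a point, using the trivial
  representation.
\end{proof}

\begin{cor}
\label{cor:DN}
  An action satisfying the Douglas--Nowak condition is
  $D$-approximable if and only if\/ $\G$ is.
\end{cor}

\begin{proof}
  The chain rule gives $\rho_{st}=\rho_s\,(s.\rho_t)$ almost
  everywhere.  Consequently
  \begin{equation*}
    \pi(fs)\xi=f\,\rho_s^{1/2}\,(s.\xi)
  \end{equation*}
  defines a representation of $A$ on $L^2(X,\mu)$, the Koopman
  representation.  As $\G$ is countable, we may take the supremum or
  the infimum over $t$ in the chain rule.  This gives
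  $\rho=\rho_s\,(s.\rho)$ almost everywhere, both for
  $\rho=\overline{\rho}$ and for $\rho=\underline{\rho}$.  Since
  $\underline{\rho}\le\rho_e=1\le\overline{\rho}$, the hypothesis
  makes one of these two functions both integrable and nonzero.  Its
  square root is then a nonzero vector of $L^2(X,\mu)$ fixed by $\G$,
  and Theorem~\ref{thm:equiv} applies.
\end{proof}

\begin{rem}[Other ideals]
  For general $D$, Corollary~\ref{cor:group} and
  Theorem~\ref{thm:forward} are Theorems~3.2 and~5.4 of \cite{BG}.
  For $D=c_c(\G)$, Corollary~\ref{cor:DN} recovers the answer given
  there to the question of Douglas and Nowak: a group with an amenable
  action satisfying their condition is amenable.
\end{rem}

\end{document}
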